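\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Strongly 2-primitive sets: a short proof]{A Short Proof of the Second Term\\ for Strongly 2-Primitive Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $F(n)$ for the maximum size of a set of integers in $[1,n]$ none of which divides a product of two others, possibly equal.  Answering a question of Erd\H{o}s, Chojecki showed that
\[
 F(n)=\pi(n)+\left(\frac{27}{2}+o(1)\right)\frac{n^{2/3}}{(\log n)^2}.
\]
We give a short proof.  The upper bound sends each member to its least divisor that divides no other member, and the lower bound uses explicit triples $\{i,j,\lfloor T/(ij)\rfloor\}$ of prime indices.  Both reduce to the same lattice-point count.
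\end{abstract}

\maketitle

\section{Introduction}

Call a set $A$ of positive integers \emph{strongly $2$-primitive} if
\begin{equation}\label{eq:strong}
 a\nmid bc\qquad\text{for all }a\in A\text{ and }b,c\in A\setminus\{a\}.
\end{equation}
The case $b=c$ is included, unlike in the definition of a $2$-primitive set in \cite{CLP}.  Let $F(n)$ be the maximum size of such a set in $[1,n]$.  Erd\H{o}s \cite{Erdos1938} showed that $F(n)-\pi(n)$ has order $n^{2/3}/(\log n)^2$, and went on to ask for an asymptotic formula \cite{Erdos1969}; the question is Problem 793 in \cite{Bloom793}.  Chojecki \cite{Chojecki} recently settled it, and our purpose is to give a simpler proof of that result.

\begin{theorem}[Chojecki]\label{thm:main}
For $n\to\infty$ we have
\[
 F(n)=\pi(n)+\left(\frac{27}{2}+o(1)\right)\frac{n^{2/3}}{(\log n)^2}.
\]
\end{theorem}

The outline goes back to Erd\H{o}s: for the upper bound one assigns to each member a factor that it does not share, and for the lower bound one trades a few primes for products of prime triples, any two of which have at most one prime in common.  Related assignments of factors appear in Pach and S\'andor \cite[Section~2]{PS}, and in Chan, Lichtman and Pomerance \cite[Section~3]{CLP}, who use the most balanced factorisation of each member.  In \cite{Chojecki} the upper bound requires a four-part multiplicative basis, verified by cases, and a sum over primes.  The lower bound there is assembled from logarithmic bins of primes by edge-colouring complete and complete bipartite graphs, summing the weights of the resulting cells, and letting the bin width tend to zero.

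We make two changes.  In the upper bound we assign the \emph{least} unshared divisor.  Minimality gives one inequality, which leads directly to the products of two primes counted in \cite{Chojecki}, and no basis is needed.  In the lower bound we keep Chojecki's idea of taking triples with product close to $n$, but work with the indices of the primes.  A single floor function then replaces the bins, colourings and weights.  In both halves the constant comes from counting the pairs $i\leq j$ with $ij^2$ below a given bound.

Let $p_1<p_2<\cdots$ be the primes, and set
\[
 y=n^{1/3},\qquad N=\frac{y}{\log y},\qquad\text{so that}\qquad
 \frac32N^2=\frac{27}{2}\cdot\frac{n^{2/3}}{(\log n)^2}.
\]
The only result we quote is the prime number theorem, in the equivalent forms $\pi(t)\sim t/\log t$ and $p_m\sim m\log m$.

\section{The upper bound}

A divisor of $a\in A$ is \emph{private} if it divides no other member of $A$.

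\begin{lemma}[Least private divisor]\label{lem:private}
Let $A\subseteq[1,n]$ be strongly $2$-primitive.  Each $a\in A$ has a least private divisor $u_a$, the numbers $u_a$ are distinct, and
\begin{equation}\label{eq:key}
 u_ad\leq n\qquad\text{whenever }d\mid u_a\text{ and }d<u_a.
\end{equation}
\end{lemma}

\begin{proof}
If $a=de$, then $d$ or $e$ is private: otherwise $d\mid b$ and $e\mid c$ for some $b,c\in A\setminus\{a\}$, and $a\mid bc$.  So $u_a$ exists, and the $u_a$ are distinct because they are private.  A proper divisor $d$ of $u_a$ is not private, by minimality.  Hence $a/d$ is private, and minimality again gives $u_a\leq a/d\leq n/d$.
\end{proof}

The following count serves for both bounds.

\begin{lemma}[Pair count]\label{lem:count}
For real $x\geq1$, let $D(x)$ be the number of pairs of positive integers $i\leq j$ with $ij^2\leq x^3$.  Then $D(x)=\frac32x^2+O(x^{3/2})$.
\end{lemma}

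\begin{proof}
Such pairs have $i\leq x$, and $\sum_{i\leq x}i^{-1/2}=2\sqrt x+O(1)$.  Therefore
\[
 D(x)=\sum_{i\leq x}\left(\frac{x^{3/2}}{\sqrt i}-i+O(1)\right)
 =2x^2-\frac{x^2}{2}+O(x^{3/2}).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:upper}
We have $F(n)\leq\pi(n)+(\frac32+o(1))N^2$.
\end{proposition}

\begin{proof}
Let $A\subseteq[1,n]$ be strongly $2$-primitive; we count the numbers $u_a$.  At most $\pi(n)$ of them are prime, and at most $z=y^2/(\log y)^3=o(N^2)$ of them lie in $[1,z]$.  Let $u=u_a>z$ be composite, with least prime factor $r$.  Taking $d=u/r$ in \eqref{eq:key} gives
\begin{equation}\label{eq:square}
 u^2\leq nr.
\end{equation}
If $u$ had three or more prime factors, counted with multiplicity, then $r\leq u^{1/3}$ and so $u\leq n^{3/5}$, which is less than $z$ for large $n$.  Thus $u=p_ip_j$ with $i\leq j$, and \eqref{eq:square} yields
\[
 p_ip_j^2\leq n,\qquad p_j\geq p_i>\frac{z^2}{n}=\frac{y}{(\log y)^6}.
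\]
The second inequality and the prime number theorem show that $i=\pi(p_i)\leq(1+o(1))p_i/\log y$, and likewise for $j$, uniformly in $u$.  The first inequality now gives
\[
 ij^2\leq(1+o(1))\frac{n}{(\log y)^3}=(1+o(1))N^3.
\]
By Lemma~\ref{lem:count}, there are at most $(\frac32+o(1))N^2$ such pairs $(i,j)$.
\end{proof}

\section{The lower bound}

A family $\mathcal H$ of $3$-element sets of positive integers is \emph{linear} if no pair lies in two of its members.  We write $V(\mathcal H)$ for the union of its members.  The first lemma is Erd\H{o}s's exchange of primes for triple products, in the form used in \cite{Chojecki}.

\begin{lemma}[Exchange]\label{lem:exchange}
If $\mathcal H$ is linear and $p_ip_jp_k\leq n$ for all $\{i,j,k\}\in\mathcal H$, then
\[
 F(n)\geq\pi(n)-|V(\mathcal H)|+|\mathcal H|.
\]
\end{lemma}

\begin{proof}
Let $A$ consist of the $|\mathcal H|$ products $p_ip_jp_k$ and the primes $p_m\leq n$ with $m\notin V(\mathcal H)$.  Each prime in $A$ is coprime to all other members.  Each product in $A$ shares at most one of its three primes with any other member, so one of the three is missing from any product of two others.  Hence \eqref{eq:strong} holds.
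\end{proof}

For real $x\geq1$, put $T=x^3$ and define
\[
 \mathcal H_x=\bigl\{\{i,j,k\}:\ 1\leq i<j<k,\ \ k=\lfloor T/(ij)\rfloor\bigr\}.
\]
For example, $T=30$ gives $\{1,2,15\}$, $\{1,3,10\}$, $\{1,4,7\}$, $\{1,5,6\}$ and $\{2,3,5\}$.  The point is that the rule defining the largest entry also holds for the other two.

\begin{lemma}[Floor triples]\label{lem:floor}
The family $\mathcal H_x$ is linear, $|V(\mathcal H_x)|\leq2x^{3/2}$, and $|\mathcal H_x|\geq D(x)-2x$.
\end{lemma}

\begin{proof}
If $i<j<k$ form a member of $\mathcal H_x$, then
\[
 ijk\leq T<ij(k+1)<i(j+1)k<(i+1)jk.
\]
Thus $j=\lfloor T/(ik)\rfloor$ and $i=\lfloor T/(jk)\rfloor$ as well.  Any member containing a pair $\{s,t\}$ is therefore $\{s,t,\lfloor T/(st)\rfloor\}$, which proves linearity.

Every $v\in V(\mathcal H_x)$ equals $\lfloor T/m\rfloor$ for some positive integer $m$.  Since $v\leq\sqrt T$ or $m\leq\sqrt T$, there are at most $2\sqrt T$ values of $v$.

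Finally, all but at most $2x$ of the pairs $(i,j)$ counted by $D(x)$ have $j\geq i+2$.  Each of these satisfies $T/(i(j-1))\geq j$, so $i$ and $j-1$ are the two smallest entries of a member of $\mathcal H_x$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $F(n)\geq\pi(n)+(\frac32-o(1))N^2$.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$ and take $x=N/(1+\varepsilon)$.  By the prime number theorem there is a constant $C=C(\varepsilon)\geq2$ such that
\[
 p_m\leq(1+\varepsilon)\,m\log(Cm)\qquad\text{for every }m\geq1.
\]
For large $n$ we have $Cx\leq y$.  If $\{i,j,k\}\in\mathcal H_x$, then $ijk\leq x^3$, so the positive numbers $\log(Ci)$, $\log(Cj)$, $\log(Ck)$ have arithmetic mean at most $\log(Cx)\leq\log y$.  Their product is then at most $(\log y)^3$, by the inequality of arithmetic and geometric means.  Consequently
\[
 p_ip_jp_k\leq(1+\varepsilon)^3x^3(\log y)^3=(N\log y)^3=n.
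\]
Lemmas~\ref{lem:exchange}, \ref{lem:floor} and \ref{lem:count} now give
\[
 F(n)\geq\pi(n)+D(x)-2x-2x^{3/2}
 =\pi(n)+\frac{3N^2}{2(1+\varepsilon)^2}+O(N^{3/2}).
\]
This holds for every fixed $\varepsilon>0$ and all large $n$, as required.
\end{proof}

Together, Propositions~\ref{prop:upper} and \ref{prop:lower} say that $F(n)-\pi(n)\sim\frac32N^2$, which is Theorem~\ref{thm:main}.

\end{document}
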